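\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Separating hash families with large universe:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $t,k\ge2$ be fixed and let $N=(t-1)(k-1)+1$.  Wei and Ge recently
showed that there are $t$-perfect hash families of length $N$ on $q$
symbols whose universe has size $q^{k-o(1)}$, settling a question of
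Blackburn, Etzion, Stinson and Zaverucha.  We give a short, self-contained
proof of their theorem.  It carries out Behrend's sphere construction over
a polynomial ring and uses the indeterminates as the coefficients of the
hash functions.
\end{abstract}

\section{Introduction}

An \emph{$(N;n,q)$-hash family} is a list of $N$ functions from an
$n$-element \emph{universe} to a $q$-element \emph{alphabet}.  We display
it as an array with a row for each function and a column for each point of
the universe, and we require the columns to be distinct.  A row
\emph{separates} a set of columns if it repeats no symbol on them.  When
any $t$ columns are separated by at least one row, the family is a
\emph{$t$-perfect hash family}, or $t$-PHF.  The largest $n$ for which
such a family exists is denoted by $p_t(N,q)$.

Now let $w_1,\ldots,w_s$ be positive integers, where $s\ge2$.  In a
\emph{separating hash family} of type $\{w_1,\ldots,w_s\}$, any $s$
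disjoint sets of columns of sizes $w_1,\ldots,w_s$ must receive disjoint
sets of symbols in some row.  Let $C(N,q,\{w_1,\ldots,w_s\})$ be the
corresponding maximum of $n$.  Perfect hashing is the case in which all
weights equal one.

For background on the two notions we refer to Mehlhorn~\cite{Mehlhorn} and
to Stinson, Wei and Chen~\cite{SWC}.  Over large alphabets, the starting
point is a probabilistic lower bound of Blackburn~\cite{Blackburn} and an
upper bound of Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ}.

\begin{theorem}[Classical bounds]\label{thm:classical}
Let $N$ and $w_1,\ldots,w_s$ be fixed, with total weight
$u=w_1+\cdots+w_s$.  There are constants $c_1,c_2>0$ such that, for all
large $q$,
\[
 c_1q^{N/(u-1)}\le C(N,q,\{w_1,\ldots,w_s\})\le c_2q^{\lceil N/(u-1)\rceil}.
\]
\end{theorem}

The two exponents differ unless $u-1$ divides $N$, which led to the
following question.

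\begin{question}[Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ}]
\label{ques:besz}
If $(u-1)\nmid N$ and $\eps>0$, does
$C(N,q,\{w_1,\ldots,w_s\})\ge q^{\lceil N/(u-1)\rceil-\eps}$ hold for
infinitely many $q$?
\end{question}

Shangguan and Ge~\cite{SG} proved $p_t(t,q)\ge q^{2-o(1)}$ for $t=3,4$.
Wei, Zhang and Ge~\cite{WZG} extended this to all $t\ge3$ by means of a
solution-free-set theorem for the equations generated by what they call
plastic sets.  Wei and Ge~\cite{WG} then combined that theorem with the
Nash--Williams--Tutte theorem and an analysis of graph contractions to
reach all exponents.  The purpose of this paper is a simpler proof of their
result.

\begin{theorem}[Wei and Ge~\cite{WG}]\label{thm:main}
For fixed integers $t,k\ge2$ and $N=(t-1)(k-1)+1$, we have
\[
       p_t(N,q)\ge q^{k-o(1)}\qquad(q\to\infty).
\]
\end{theorem}

Our proof uses no result from these papers.  It needs only linear algebra,
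the pigeonhole principle, and the fact that a real polynomial vanishing on
a nonempty open set is zero.  As observed in~\cite{WG}, the theorem
answers Question~\ref{ques:besz}.

\begin{corollary}[\cite{WG}]\label{cor:full}
For every fixed length $N\ge1$ and every fixed type $\{w_1,\ldots,w_s\}$
of total weight $u$,
\[
 C(N,q,\{w_1,\ldots,w_s\})\ge q^{\lceil N/(u-1)\rceil-o(1)}.
\]
\end{corollary}

\begin{proof}
The left side is at least $p_u(N,q)$.  Put $k=\lceil N/(u-1)\rceil$.  For
$k=1$, take the $q$ constant columns.  For $k\ge2$, use
Theorem~\ref{thm:main} with $t=u$, noting that $N\ge(u-1)(k-1)+1$ and that
extra rows do not destroy the perfect-hash property.
\end{proof}

\subsection{Main ideas}

We keep the framework of Wei and Ge~\cite{WG}, which comes from Alon and
Shapira~\cite{AS}.  A codeword is the product of an $N\times k$ matrix
with a vector of $k$ parameters.  If no row separates some $t$ codewords,
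their parameters satisfy $N$ linear equations, recorded by a multigraph.
Since $N>(t-1)(k-1)$, we can eliminate $k-1$ parameters of every codeword
and obtain an equation in the remaining ones.  Suppose that this equation
is \emph{convex}, meaning that it expresses one unknown as a positively
weighted average of the others.  Then it has only constant solutions on a
sphere, as in Behrend's construction~\cite{Behrend}; see
also~\cite{Ruzsa}.

The obstacle is that one real matrix does not make all these equations
convex.  For instance, if $k=2$ and the rows are $(a_i,1)$, a cycle of four
collisions gives
\[
 (a_1-a_4)x_1+(a_2-a_1)x_2+(a_3-a_2)x_3+(a_4-a_3)x_4=0.
\]
This is convex when the $a_i$ are cyclically monotone, but the same four
rows can occur around the cycle in any order.  The plastic sets of
\cite{WZG,WG} are designed to handle the nonconvex equations.

We avoid these equations by taking the matrix entries to be
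\emph{indeterminates}.  The parameters are vectors of polynomials in these
indeterminates, all with the same sum of squares, so they lie on a sphere
after every real substitution.  We may therefore choose the real matrix
\emph{after} seeing the collisions.  For each multigraph, a nonempty open
set of real matrices makes the equation convex, and polynomials that agree
on that set are equal.  Moreover, the $k$ parameters play symmetric roles,
so one argument treats them all and no rank condition has to be proved.

The alphabet stays small because a box of polynomials with bounded degrees
and coefficients grows very little when it is multiplied by the
indeterminates and added to itself.  This device is borrowed.  It appears
in the work of Konyagin and {\L}aba~\cite{KL} on sums of transcendental
dilates, and in interference alignment~\cite{CJ,MOMK}.

\medskip
\noindent\textbf{Organization and notation.}
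Section~\ref{sec:sphere} constructs the sphere, Section~\ref{sec:convex}
treats the collision equations, and Section~\ref{sec:code} deduces
Theorem~\ref{thm:main}.  Appendix~\ref{app:error}, which is not needed for
that proof, sharpens the bound to $q^k\exp(-O(\sqrt{\log q}))$.

From now on $t,k,N$ are as in Theorem~\ref{thm:main}, and implied
constants depend only on them.  Logarithms are natural, and $[n]$ stands
for $\{1,\ldots,n\}$.  Let $X=(X_{ij})$ be an $N\times k$ matrix of
$L=Nk$ independent indeterminates, and let $\Z[X]$ be the ring of integer
polynomials in its entries.  For a polynomial or a vector of polynomials
$f$, its value at a real matrix $M\in\R^{N\times k}$ is written $f(M)$.
Over any commutative ring, $x\cdot y$ denotes the usual dot product.

\section{Polynomial spheres}\label{sec:sphere}

We begin with the set from which the parameters will be drawn.

\begin{definition}[Polynomial boxes]\label{def:box}
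For positive integers $d,b$, let $P(d,b)\subseteq\Z[X]$ consist of the
polynomials that have degree less than $d$ in each indeterminate and all
coefficients in $\{0,\ldots,b-1\}$.  Thus $|P(d,b)|=b^{d^L}$.
\end{definition}

\begin{lemma}[A large sphere]\label{lem:sphere}
For every positive integer $m$ there is a set of vectors
$S_m\subseteq P(m,m)^m$ such that $x\cdot x$ is the same polynomial for
all $x\in S_m$ and, as $m\to\infty$,
\[
              \log|S_m|\ge(1-o(1))\,m^{L+1}\log m.
\]
\end{lemma}

\begin{proof}
If $x\in P(m,m)^m$, then each coefficient of $x\cdot x$ is a sum of at
most $m\cdot m^L$ nonnegative integers smaller than $m^2$.  Hence
$x\cdot x\in P(2m,m^{L+3})$.  Let $S_m$ be a largest fiber of the map
$x\mapsto x\cdot x$.  Then
\[
 |S_m|\ge\frac{|P(m,m)|^m}{|P(2m,m^{L+3})|}
       =m^{\,m^{L+1}-(L+3)(2m)^L}.\qedhere
\]
\end{proof}

\section{From collision multigraphs to convex equations}\label{sec:convex}

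We next consider one pattern of collisions, and find real matrices that
rule it out on every sphere.

\begin{definition}[Collision multigraphs]\label{def:collision}
A \emph{collision multigraph} $G$ has vertex set $[t]$ and, for each
$i\in[N]$, one edge labeled $i$ joining two distinct vertices $u_i,v_i$.
Its \emph{collision equations} for an $N\times k$ matrix $M$, in vector
unknowns $z_{v,j}$ ($v\in[t]$, $j\in[k]$), are
\begin{equation}\label{eq:collision}
       \sum_{j=1}^k M_{ij}\,(z_{u_i,j}-z_{v_i,j})=0\qquad(i\in[N]).
\end{equation}
\end{definition}

\begin{lemma}[Convex elimination]\label{lem:convex}
For every collision multigraph $G$ there are distinct vertices $o,o'$ and
nonempty open sets $U_1,\ldots,U_k\subseteq\R^{N\times k}$ with the
following property.  Let $\ell\in[k]$, $M\in U_\ell$ and $m\ge1$.  If
vectors $z_{v,j}\in\R^m$, all of the same Euclidean length, satisfy
\eqref{eq:collision}, then $z_{o,\ell}=z_{o',\ell}$.
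\end{lemma}

\begin{proof}
We first eliminate columns $2,\ldots,k$.  Consider the identities
\begin{equation}\label{eq:tail}
 \sum_i\lambda_iX_{ij}\,(x_{u_i}-x_{v_i})=0\qquad(2\le j\le k)
\end{equation}
between linear forms in $x_1,\ldots,x_t$.  The $t$ coefficients of each
form sum to zero, so \eqref{eq:tail} amounts to $(t-1)(k-1)<N$ homogeneous
linear conditions on $\lambda_1,\ldots,\lambda_N$.  These have a nonzero
solution over the field $\Q(X_{ij}:j\ge2)$.  After clearing denominators,
the $\lambda_i$ are polynomials that do not involve the first column of
$X$.

Take a connected component of the subgraph formed by the edges $i$ with
$\lambda_i\ne0$ and their endpoints.  Let $I$ be its edge set and $W$ its
vertex set, and fix distinct $o,o'\in W$.  Setting $x_v=0$ for
$v\notin W$ shows that \eqref{eq:tail} still holds when the sum is
restricted to $I$.  The corresponding form for the first column also has
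coefficient sum zero, so there are polynomials $d_v\in\Z[X]$ with
\begin{equation}\label{eq:head}
 \sum_{i\in I}\lambda_iX_{i1}\,(x_{u_i}-x_{v_i})
 =\sum_{v\in W\setminus\{o\}}d_v\,(x_v-x_o).
\end{equation}
Define the open set
\[
 U_1=\{M\in\R^{N\times k}:\ d_v(M)>0\text{ for all }v\in W\setminus\{o\}\}.
\]

To see that $U_1$ is nonempty, write each $x_v-x_o$ as a telescoping sum
along a path in $I$.  Adding these expressions gives integers $c_i$ with
\[
 \sum_{i\in I}c_i\,(x_{u_i}-x_{v_i})=\sum_{v\in W\setminus\{o\}}(x_v-x_o).
\]
Choose columns $2,\ldots,k$ of a real matrix $M^*$ so that the nonzero
polynomial $\prod_{i\in I}\lambda_i$ does not vanish there.  This already
determines the numbers $\lambda_i(M^*)$, so we may choose the first column
with $M^*_{i1}=c_i/\lambda_i(M^*)$ for $i\in I$.  By \eqref{eq:head},
every $d_v(M^*)$ equals $1$.  Thus $M^*\in U_1$.

Now let $M\in U_1$, let the $z_{v,j}$ be as in the statement, and put
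$y_v=z_{v,1}$.  Add the equations \eqref{eq:collision} over $i\in I$ with
weights $\lambda_i(M)$.  The terms with $j\ge2$ cancel by \eqref{eq:tail},
and \eqref{eq:head} leaves the convex equation
$\sum_{v\in W\setminus\{o\}}d_v(M)(y_v-y_o)=0$.  Since $\|y_v\|=\|y_o\|$,
we have $\|y_v-y_o\|^2=-2y_o\cdot(y_v-y_o)$.  Taking the dot product of
the convex equation with $-2y_o$ therefore gives
\[
        \sum_{v\in W\setminus\{o\}}d_v(M)\,\|y_v-y_o\|^2=0.
\]
All the weights are positive, so $z_{o',1}=z_{o,1}$.

Finally, \eqref{eq:collision} is unchanged if we exchange columns $1$ and
$\ell$ of $M$ and also exchange $z_{v,1}$ with $z_{v,\ell}$ for every $v$.
Hence the image of $U_1$ under this exchange of columns serves as
$U_\ell$, with the same vertices $o,o'$.
\end{proof}

\section{The polynomial code and the proof of Theorem~\ref{thm:main}}
\label{sec:code}

Put $Y_m=P(m+1,km)^m$, so that $|Y_m|=(km)^{m(m+1)^L}$.  Given a large
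integer $q$, choose $m$ with $|Y_m|\le q<|Y_{m+1}|$.  Then $m\to\infty$ as
$q\to\infty$, and both $\log|Y_m|$ and $\log|Y_{m+1}|$ are
$(1+o(1))m^{L+1}\log m$.  The set $S=S_m$ of Lemma~\ref{lem:sphere}
therefore has size at least $q^{1-o(1)}$.

Our universe is $S^k$, of size at least $q^{k-o(1)}$, and our hash
functions are
\[
        h_i(z_1,\ldots,z_k)=X_{i1}z_1+\cdots+X_{ik}z_k\qquad(i\in[N]).
\]
Each entry of this vector has degree at most $m$ in every indeterminate
and coefficients between $0$ and $k(m-1)$.  So the $h_i$ take values in
$Y_m$, which we regard as a subset of an alphabet of size $q$.

Suppose that no $h_i$ separates the $t$ distinct points
$\mathbf z_v=(z_{v,1},\ldots,z_{v,k})\in S^k$, $v\in[t]$.  For each $i$,
pick $u_i\ne v_i$ with $h_i(\mathbf z_{u_i})=h_i(\mathbf z_{v_i})$.  This
defines a collision multigraph $G$, and the $z_{v,j}$ satisfy its
collision equations for the matrix $X$.  Let $o,o'$ and $U_1,\ldots,U_k$
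be given by Lemma~\ref{lem:convex}.

For every real matrix $M$, the vectors $z_{v,j}(M)\in\R^m$ satisfy the
collision equations for $M$.  They all have the same length, because the
polynomial $z_{v,j}\cdot z_{v,j}$ does not depend on $v$ or $j$.  Thus,
for each $\ell\in[k]$,
\[
         z_{o,\ell}(M)=z_{o',\ell}(M)\qquad\text{for all }M\in U_\ell.
\]
As $U_\ell$ is nonempty and open, $z_{o,\ell}=z_{o',\ell}$ as vectors of
polynomials.  Hence $\mathbf z_o=\mathbf z_{o'}$, a contradiction.

Any $t$ points of $S^k$ are therefore separated.  For large $q$, any two
points lie in a set of $t$ points, so the columns are also distinct.  We
conclude that $p_t(N,q)\ge|S|^k\ge q^{k-o(1)}$, which proves
Theorem~\ref{thm:main}.\qed

\medskip
\noindent\textbf{Declaration on the use of AI.}
The proofs and the text of this paper were produced by Claude, an AI
system.

\appendix
\section{A sharper error term}\label{app:error}

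The argument of \cite{WG} loses a factor $\exp(O((\log q)^\gamma))$ with
an unspecified $\gamma<1$ depending on the parameters.
Lemma~\ref{lem:convex} gives $\gamma=1/2$, as in Behrend's bound, if the
polynomial ring is replaced by a number field with many real embeddings.
Behrend spheres over a number field, with a single real embedding, are
used by Yekhanin~\cite[Section~4]{Yekhanin}.

\begin{theorem}\label{thm:error}
For $t,k,N$ as in Theorem~\ref{thm:main}, we have
$p_t(N,q)\ge q^k\exp(-O(\sqrt{\log q}))$.
\end{theorem}

\begin{proof}
List the open sets that Lemma~\ref{lem:convex} assigns to the finitely
many collision multigraphs as $V_1,\ldots,V_r$.  Fix a prime $p>2r$.  The
algebraic integer $\theta=2\cos(2\pi/p)$ has degree $D=(p-1)/2\ge r$, and
its conjugates $\theta_1,\ldots,\theta_D$ are real and distinct.  By
Lagrange interpolation, there is an $N\times k$ matrix $A(T)$ of real
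polynomials with $A(\theta_s)\in V_s$ for all $s\in[r]$.  Since the $V_s$
are open, we may take its coefficients to be rational.  Let $M$ be a
positive integer multiple of $A(\theta)$ with entries in $\Z[\theta]$.

For a positive integer $b$, let $B(b)$ be the set of integer combinations
of $1,\theta,\ldots,\theta^{D-1}$ with coefficients in $[-b,b]$, so that
$b^D\le|B(b)|\le(3b)^D$.  Multiplication is bilinear in these
coefficients.  Hence there is a positive integer $c$, independent of $b$,
such that $M$ maps $B(b)^k$ into $B(cb)^N$ and the product of any two
elements of $B(b)$ lies in $B(cb^2)$.  Put
\[
 m=\bigl\lceil\sqrt{\log q}\,\bigr\rceil,\qquad
 b=\bigl\lfloor q^{1/(Dm)}/(3c)\bigr\rfloor,
\]
and let $S$ be a largest fiber of $x\mapsto x\cdot x$ on $B(b)^m$.  For
large $q$,
\[
 |S|\ge\frac{b^{Dm}}{(3cmb^2)^D}
    \ge\frac{q}{(6c)^{Dm}(3cm)^Dq^{2/m}}
    =q\exp\bigl(-O(\sqrt{\log q})\bigr).
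\]
The functions $h_i(z_1,\ldots,z_k)=\sum_jM_{ij}z_j$ map $S^k$ into
$B(cb)^m$, which has at most $(3cb)^{Dm}\le q$ elements.

If $t$ distinct points $\mathbf z_v\in S^k$ are separated by no $h_i$,
then they satisfy the collision equations of some $G$ for $M$, and hence
for $A(\theta)$.  Take $o,o'$ and $U_1,\ldots,U_k$ from
Lemma~\ref{lem:convex}.  Each $U_\ell$ is some $V_s$, and the field
embedding $\sigma:\Q(\theta)\to\R$ with $\sigma(\theta)=\theta_s$ sends
$A(\theta)$ into $U_\ell$ and $S$ to vectors of equal length.  The lemma
gives $\sigma(z_{o,\ell})=\sigma(z_{o',\ell})$, so
$z_{o,\ell}=z_{o',\ell}$.  This holds for every $\ell$, a contradiction.
As in Section~\ref{sec:code}, it follows that $p_t(N,q)\ge|S|^k$.
\end{proof}

\end{document}
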